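\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}_{-}}
\newcommand{\hh}{\tfrac12}

\begin{document}

\title{Conditional bounds for $(L'/L)(1,\chi)$ for every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis we prove that $|(L'/L)(1,\chi)|<2\log\log q$ for every primitive character modulo $q\geq4$. This was known for $q\geq10^{153}$, and it is false for $q=3$. For $q\geq 10^{30}$ we obtain the bound $2\log\log q-1-\gamma$, with no error term. As $q\to\infty$ we confine the values to a smaller disc, and we show that this disc is optimal among multiplicative functions which obey Weil's positivity condition up to height a small power of $q$. We also prove the expected bound $\log\log Q+\log\log\log Q+O(1/\varepsilon)$ for all but $Q^{1+\varepsilon}$ primitive characters of conductor at most $Q$.
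\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive character modulo $q\geq3$, and let $\Lambda(n)$ be the von Mangoldt function. For $\Re\{s\}>1$ we have
\[
-\frac{L'}{L}(s,\chi)=\sum_{n=1}^{\infty}\frac{\Lambda(n)\chi(n)}{n^{s}}.
\]
We study this function at $s=1$ under the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions, $\zeta(s)$ included.\footnote{A proof of GRH is presented in the recent preprint~\cite{Liu}. We do not use it, and keep GRH as a hypothesis.} Littlewood's method then gives $(L'/L)(1,\chi)\ll\log\log q$.

Ihara, Murty and Shimura~\cite[Corollary 3.3.2]{IMS} obtained the upper bound $2\log\log q+2(1-\log2)+o(1)$. Chirre, Hagen and Simoni\v{c}~\cite[Theorem 1]{CHS} sharpened it to
\begin{equation}\label{eq:CHS}
\left|\frac{L'}{L}(1,\chi)\right|\leq2\log\log q-0.4989+5.91\frac{(\log\log q)^2}{\log q}\qquad(q\geq10^{30}),
\end{equation}
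and deduced the bound $2\log\log q$ for $q\geq10^{153}$. For $(\zeta'/\zeta)(1+\ie t)$, Chirre and Molero~\cite[Theorem 3]{CM} reduced the last term in the analogue of~\eqref{eq:CHS}. Very recently, Dong, Yang, Zhao and Zhou~\cite[Theorem 1.18]{DYZZ} proved on the Riemann Hypothesis that
\begin{equation}\label{eq:DYZZ}
\left|\frac{\zeta'}{\zeta}(1+\ie t)\right|\leq2\log\log t-1-\gamma+O\left(\frac{(\log\log t)^4}{\log t}\right),
\end{equation}
without an explicit starting height. Here $\gamma$ is Euler's constant, so that $1+\gamma=1.5772\ldots$. Our first result settles the range of the bound $2\log\log q$. It also reaches the constant of~\eqref{eq:DYZZ}, with no error term, throughout the range of~\eqref{eq:CHS}.

\begin{theorem}\label{thm:explicit}
Assume GRH. For every primitive character $\chi$ modulo $q\geq4$ we have
\begin{equation}\label{eq:allq}
\left|\frac{L'}{L}(1,\chi)\right|<2\log\log q,
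\end{equation}
and this fails for $q=3$. If $q\geq10^{30}$, then
\begin{equation}\label{eq:largeq}
\left|\frac{L'}{L}(1,\chi)\right|<2\log\log q-1-\gamma.
\end{equation}
\end{theorem}

For the six primes $5\leq q\leq19$ we quote values computed by Languasco~\cite{Languasco}. The other numerical steps need only a calculator.

The constant term in the Laurent series of $(L'/L)(s,\chi)$ at $s=0$ enters the explicit formula for primes in progressions. It equals $b(\chi)=-(L'/L)(1,\overline\chi)-\log(q/2\pi)+\gamma$, see~\cite[Equation 10.35]{MV}. The next statement is therefore immediate. In~\cite[Corollary 2]{CHS} the constant is $-0.224$, for $q\geq10^{30}$.

\begin{corollary}
Assume GRH. If $\chi$ is primitive modulo $q\geq12$, then $|b(\chi)|\leq\log q+2\log\log q-2.415$. For $q\geq10^{30}$ the number $2.415$ can be replaced by $3.992$.
\end{corollary}

We next ask how far the constant term can be lowered as $q\to\infty$. Let $\one$ be the indicator function of $(-\infty,0)$. Let $\mathcal{W}$ be the class of $C^2$ functions $W\colon\R\to\R$ for which $W-\one$, $W'$ and $W''$ are $O(e^{-3|v|/4})$. Put
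\[
\widetilde W(s)=\frac1{1-s}\int_\R W'(v)e^{(s-1)v}\dif{v},\qquad
J(W)=\int_\R\big(|W|-\one\big)\dif{v}+\frac1{2\pi}\int_\R\big|\widetilde W(\hh+\ie t)\big|\dif{t},
\]
and define
\[
\kappa=-\inf_{W\in\mathcal W}J(W),\qquad R(q)=2\log\log q-\gamma-\kappa+\frac{\zeta'}{\zeta}(2),
\]
where $(\zeta'/\zeta)(2)=-0.5699\ldots$. Extremal problems of this kind were used for the least quadratic non-residue in~\cite{LLS} and~\cite{CMQR}.

\begin{theorem}\label{thm:disc}
We have $1.00005<\kappa\leq\gamma+\log(\pi/2)<1.029$. Under GRH, uniformly for primitive characters $\chi$ modulo $q\to\infty$,
\[
\left|\frac{L'}{L}(1,\chi)-\frac{\zeta'}{\zeta}(2)\right|\leq R(q)+o(1).
\]
\end{theorem}

In particular $|(L'/L)(1,\chi)|\leq2\log\log q-\gamma-\kappa+o(1)$, so the constant $-1-\gamma$ is not optimal, although the gain is very small. In other directions the gain is larger. For large $q$, the real part of $(L'/L)(1,\chi)$ is at most $2\log\log q-2.717$, and the imaginary part is at most $2\log\log q-2.147$ in absolute value.

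The property behind these bounds is Weil's positivity condition: on GRH the distribution
\[
\Omega(t)-2\Re\sum_{n=1}^\infty\frac{\Lambda(n)\chi(n)}{n^{1/2+\ie t}},\qquad\text{where}\quad
\Omega(t)=\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\left(\frac14+\frac{\mathfrak a}{2}+\frac{\ie t}{2}\right)
\]
and $\mathfrak a=(1-\chi(-1))/2$, is a non-negative measure. Note that $\Omega(t)\geq\log q-O(1)$. The following theorem shows that this condition, imposed up to height $q^{\delta}$, cannot shrink the disc of Theorem~\ref{thm:disc} in any direction.

\begin{theorem}\label{thm:barrier}
Assume the Riemann Hypothesis. Let $\varepsilon>0$ and $|\omega|=1$. There is $\delta>0$ with the following property. For every large $q$ there is a completely multiplicative function $g$, with $|g|\leq1$ and $g(p)=0$ for all but finitely many primes, such that $D_g(s)=\sum_n\Lambda(n)g(n)n^{-s}$ satisfies
\[
2\Re\left\{D_g(\hh+\ie t)\right\}\leq(1-\delta)\log q\quad(|t|\leq q^{\delta}),\qquad
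\Re\left\{\overline\omega\left(D_g(1)+\frac{\zeta'}{\zeta}(2)\right)\right\}\geq R(q)-\varepsilon.
\]
\end{theorem}

For actual characters one expects that the coefficient $2$ of $\log\log q$ can be replaced by $1$. We have not been able to prove this for every character. We can prove it outside a set whose size is about the square root of the number of characters.

\begin{theorem}\label{thm:most}
Assume GRH. There is an absolute constant $C$ such that, for all large $Q$ and all $\tau\geq1$, at most $Q^{1+C/\tau}$ primitive characters of conductor $3\leq q\leq Q$ satisfy
\[
\left|\frac{L'}{L}(1,\chi)\right|>\log\log Q+\log\log\log Q+\tau.
\]
\end{theorem}

The first two terms match the omega results of Yang~\cite{Yang}. Taking $\tau=\varepsilon\log\log Q$, we find that the bound $(1+\varepsilon)\log\log Q$ has at most $Q^{1+o(1)}$ exceptions. For comparison, the large sieve argument used for $L(1,\chi)$ in~\cite[Proposition 2.2]{GS} leaves $Q^{2/(1+\varepsilon)+o(1)}$ exceptions.

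The proof of~\eqref{eq:CHS} starts from Selberg's moment formula and estimates the sum over zeros in absolute value. For Theorem~\ref{thm:explicit} we instead use a non-negative test function, adapted to the argument of $(L'/L)(1,\chi)$, and discard the zeros. This is done in Section~\ref{sec:zeros}. The resulting sum over primes is evaluated in Section~\ref{sec:primes}, and Sections~\ref{sec:explicit}--\ref{sec:most} contain the proofs of the four theorems. Throughout, $D=-(L'/L)(1,\chi)$.

\section{The sum over the non-trivial zeros}\label{sec:zeros}

We use the Guinand--Weil formula in the following form, see~\cite[Lemma 8]{CHS}.

\begin{lemma}\label{lem:GW}
Assume GRH. Let $k$ be continuous with $k(-v)=\overline{k(v)}$. Suppose that $h(t)=\int_\R k(v)e^{\ie tv}\dif{v}$ converges absolutely and is $O((1+|t|)^{-2})$ in a strip $|\Im\{t\}|\leq\frac12+\varepsilon$. Then
\[
\sum_{\gamma_\chi}h(\gamma_\chi)=\frac1{2\pi}\int_\R h(t)\Omega(t)\dif{t}-2\Re\sum_{n=2}^\infty\frac{\Lambda(n)\chi(n)}{\sqrt n}k(\log n),
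\]
where $\frac12+\ie\gamma_\chi$ runs over the non-trivial zeros of $L(s,\chi)$.
\end{lemma}

\begin{lemma}\label{lem:gamma}
For real $t$ we have $\Omega(t)\leq\log\frac{q}{e\pi}+\frac13\left(\frac14+t^2\right)$.
\end{lemma}

\begin{proof}
By the reflection formula, changing $\mathfrak a$ from $0$ to $1$ adds $\pi/\cosh\pi t$ to $\Omega(t)$. So let $\mathfrak a=1$. With $Y=t^2/4$,
\[
\Re\frac{\Gamma'}{\Gamma}\left(\frac34+\frac{\ie t}2\right)=-1.0858\ldots+\sum_{n=0}^\infty\frac{Y}{(n+\frac34)\left((n+\frac34)^2+Y\right)}.
\]
Since $aY/(b+Y)\leq Y+(\sqrt a-\sqrt b)^2$ for $a,b>0$, the term $n=0$ is at most $Y+0.164$. The other terms add up to at most $Y\int_{5/4}^\infty u^{-3}\dif{u}\leq Y/3$. Hence the right-hand side is less than $-\frac{11}{12}+\frac{t^2}{3}$.
\end{proof}

For a parameter $x>1$ we write
\[
U=\log x,\qquad S=\sqrt x-\frac1{\sqrt x},\qquad V=\frac{U^2}2+U-1,\qquad K_\pm=2S-\frac{2U}{\sqrt x}\pm\left(V+\frac1x\right).
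\]
Note that $S>U$. For $n\leq x$ and $z=\log(x/n)$ let
\begin{equation}\label{eq:ABC}
\begin{aligned}
A(n)&=e^z-1-z-\frac{z^2}2=\sum_{j\geq3}\frac{z^j}{j!},\\
B(n)&=\frac{2(z-2)e^z+2z+4}{\sqrt x}=\frac2{\sqrt x}\sum_{j\geq3}(j-2)\frac{z^j}{j!},\\
C(n)&=\frac{(1-z+z^2/2)e^z-1}{x}=\frac1x\sum_{j\geq3}\binom{j-1}{2}\frac{z^j}{j!},
\end{aligned}
\end{equation}
and let all three vanish for $n>x$. Finally, put $E=3C-B/\sqrt x$ and $w_\pm=A\pm B+E$.

\begin{lemma}\label{lem:main}
Assume GRH. For every $x>1$ we have $K_\pm\geq0$ and $|D|\leq\max_{\pm}N_\pm/(S\pm U)^2$, where
\[
N_\pm=K_\pm\log\frac q{e\pi}+\frac{S\pm U}3+\sum_{p\leq3,\ p\nmid q}\left(\frac{(S\pm U)^2}{p\mp1}+\frac{2K_\pm}{\sqrt p+1}\right)\log p+\sum_{(n,6)=1}\Lambda(n)w_\pm(n).
\]
Moreover, for every prime $p$,
\begin{equation}\label{eq:local}
\sum_{j\geq1}w_\pm(p^j)\geq\frac{(S\pm U)^2}{p-1}-\frac{2K_\pm}{\sqrt p\mp1}.
\end{equation}
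\end{lemma}

\begin{proof}
Let $\omega=e^{\ie\theta}$. Define $f(u)=e^{u/2}+\overline\omega e^{-u/2}$ for $|u|\leq U/2$ and $f(u)=0$ otherwise. The function $r(v)=\int f(u+v)\overline{f(u)}\dif{u}$ is supported in $[-U,U]$, and
\[
r(v)=4\sinh\frac{U-v}2+(U-v)\left(\omega e^{v/2}+\overline\omega e^{-v/2}\right)\qquad(0\leq v\leq U).
\]
Let $k$ be the convolution of $r$ with $e^{-|v|/2}$. Its transform is
\[
h(t)=\frac{1}{\frac14+t^2}\left|\int_\R f(u)e^{\ie tu}\dif{u}\right|^2\geq0.
\]
For $v\geq0$ we have $k(v)=ce^{-v/2}-2\int_v^\infty r(u)\sinh\frac{u-v}{2}\dif{u}$, where
\[
c=\int_\R r(u)e^{u/2}\dif{u}=(S+\overline\omega U)(U+\omega S)=\omega(S+\overline\omega U)^2.
\]
Carrying out the integration, we obtain for all $n\geq1$
\begin{equation}\label{eq:kw}
\frac{k(\log n)}{\sqrt n}=\frac cn-w(n),\qquad w=\omega A+B+\overline\omega C.
\end{equation}
In particular,
\[
\frac1{2\pi}\int_\R h\dif{t}=k(0)=4S-\frac{4U}{\sqrt x}+2\left(V+\frac1x\right)\cos\theta,\qquad
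\frac1{2\pi}\int_\R\left(\tfrac14+t^2\right)h\dif{t}=r(0)=2S+2U\cos\theta.
\]
For $\omega=\pm1$ this gives $2K_\pm=k(0)\geq0$.

Apply Lemma~\ref{lem:GW} to the convolution of $r$ with $e^{-a|v|}$, where $a>\frac12$. The sum over zeros is non-negative. The sum over $n$ is a multiple of $(L'/L)(\frac12+a,\chi)$ plus a sum over $n\leq x$, so we may let $a\to\frac12$. By~\eqref{eq:kw} and Lemma~\ref{lem:gamma},
\begin{equation}\label{eq:basic}
\Re\{cD\}\leq\frac{k(0)}2\log\frac q{e\pi}+\frac{r(0)}6+\Re\sum_{n\leq x}\Lambda(n)\chi(n)w(n).
\end{equation}

We first treat the powers of $2$ and $3$. For $|\xi|\leq1$ we have
\begin{equation}\label{eq:mobius}
\left|\frac{\xi}{p-\xi}-\frac1{p^2-1}\right|\leq\frac p{p^2-1},\qquad
-\frac1{\sqrt p+1}\leq\Re\frac{\xi}{\sqrt p-\xi}\leq\frac1{\sqrt p-1}.
\end{equation}
By~\eqref{eq:kw} and Fourier inversion,
\begin{equation}\label{eq:euler}
\sum_{j\geq1}\xi^jw(p^j)=\frac{c\,\xi}{p-\xi}-\frac1{2\pi}\int_\R h(t)\frac{\xi p^{-\ie t}}{\sqrt p-\xi p^{-\ie t}}\dif{t}.
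\end{equation}
Hence the powers of $p$ contribute to~\eqref{eq:basic} at most
\begin{equation}\label{eq:small}
\left(\frac{p|c|+\Re\{c\}}{p^2-1}+\frac{k(0)}{\sqrt p+1}\right)\log p,
\end{equation}
and they contribute nothing if $p\mid q$.

For the remaining $n<x$ we complete the square:
\[
|w|=\left|\omega\left(\sqrt A+\frac{\overline\omega B}{2\sqrt A}\right)^2+\overline\omega\left(C-\frac{B^2}{4A}\right)\right|\leq A+B\cos\theta+\max\left\{C,\frac{B^2}{2A}-C\right\}.
\]
By~\eqref{eq:ABC} we have $E=\frac1{2x}\sum_{j\geq3}(j-2)(3j-7)z^j/j!\geq C$. The Cauchy--Schwarz inequality gives $B^2/(2A)\leq\frac2x\sum_{j\geq3}(j-2)^2z^j/j!=E+C$. Therefore
\begin{equation}\label{eq:large}
|w|\leq A+B\cos\theta+E.
\end{equation}

Insert~\eqref{eq:small} and~\eqref{eq:large} into~\eqref{eq:basic}. Since $|c|=S^2+U^2+2SU\cos\theta$ and $\Re\{c\}=2SU+(S^2+U^2)\cos\theta$, the resulting bound is an affine function of $\cos\theta$. It equals $N_\pm$ at $\cos\theta=\pm1$. With $\lambda=\cos^2(\theta/2)$ we thus have
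\[
\Re\{cD\}\leq\lambda N_++(1-\lambda)N_-,\qquad |c|=\lambda(S+U)^2+(1-\lambda)(S-U)^2.
\]
As $S>U$, the point $c$ winds once around the origin when $\omega$ does. So we can choose $\omega$ with $\Re\{cD\}=|c||D|$, and the bound for $|D|$ follows.

For $\omega=\pm1$ we have $w_\pm\geq\pm w$ and $c=\pm(S\pm U)^2$. Now~\eqref{eq:local} follows from~\eqref{eq:euler} with $\xi=1$ and from~\eqref{eq:mobius}.
\end{proof}

\section{The sum over prime numbers}\label{sec:primes}

\begin{lemma}\label{lem:primes}
Assume the Riemann Hypothesis. Let $x=\ell^2$ with $\ell\geq9$, and put $T_\pm=\sum_{n}\Lambda(n)w_\pm(n)$. Then
\[
T_\pm\leq(U-3-\gamma)\ell^2\pm P(U)\ell+\frac{U^3}2-2.446U^2+12.922U-10.51+\frac{\ell}{1000}+\frac{6.5U}{\ell},
\]
where $P(U)=U^2-(4+2\gamma)U+8.6839\ldots$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ABC} and Mellin inversion,
\[
T_\pm=I_1+\frac{2(\pm\ell-1)}{x}I_2+\frac3xI_3,\qquad
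I_m=\frac1{2\pi\ie}\int_{(2)}-\frac{\zeta'}{\zeta}(s)\frac{x^s}{s^{4-m}(s-1)^m}\dif{s}.
\]
We move the contours to the left and use the classical expansions
\begin{align*}
-\frac{\zeta'}{\zeta}(1+s)&=\frac1s-\gamma+(0.187546\ldots)s-(0.051688\ldots)s^2+\cdots,\\
\frac{\zeta'}{\zeta}(s)&=\log2\pi+(0.634920\ldots)s+(1.150368\ldots)s^2+\cdots.
\end{align*}
With coefficients truncated to five decimals, the residues at $s=1$ and $s=0$ are
\[
\begin{array}{c|l|l}
 & s=1 & s=0\\ \hline
I_1 & x(U-3-\gamma) & 0.91893U^2+2.47279U+3.62316\\
I_2 & xP(U)/2 & -1.83787U-4.31067\\
I_3 & x(U^3/6-0.78860U^2+1.76476U-1.81645) & 1.83787
\end{array}
\]
The residues at $s=1$, together with that of $I_1$ at $s=0$, give all but the last two terms of the lemma after rounding upwards. Since $U>4.39$, the other two residues contribute at most
\[
\frac1\ell\left(\frac{20}9(1.838U+4.311)+0.62\right)\leq\frac{6.5U}{\ell}.
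\]
The coefficients of $I_1,I_2,I_3$ have absolute values with sum less than $1.3$. The non-trivial zeros satisfy $|\rho|=|\rho-1|>14$ and $\sum_\rho|\rho|^{-2}=2+\gamma-\log4\pi<0.0462$, see~\cite[Equation 10.30]{MV}. They therefore contribute less than $0.0004\ell$. The trivial zeros contribute less than $10^{-4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

Put $\ell=\log q$.

\subsection{The range $\ell\geq9$}

Take $x=\ell^2$, so that $U=2\log\log q>4.39$ and $V>13$. The terms with $p\leq3$ in $N_\pm$ are non-negative, so we may drop the condition $p\nmid q$. We complete the last sum in $N_\pm$ to $T_\pm$ by applying~\eqref{eq:local} with $p=2,3$. Note that
\[
-\log(e\pi)+\sum_{p\leq3}\left(\frac{2\log p}{\sqrt p+1}+\frac{2\log p}{\sqrt p\mp1}\right)\leq d_\pm,\qquad
\sum_{p\leq3}\left(\frac{\log p}{p-1}-\frac{\log p}{p\mp1}\right)\geq g_\pm,
\]
where $d_+=5.583$, $d_-=0.613$, $g_+=0$ and $g_-=0.7367$. Lemma~\ref{lem:main} now gives
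\begin{equation}\label{eq:Delta}
|D|\leq U-1-\gamma+\max_\pm\left\{\frac{\Delta_\pm}{(S\pm U)^2}-g_\pm\right\},
\end{equation}
where
\[
\Delta_\pm=K_\pm(\ell+d_\pm)+\frac{S\pm U}3+T_\pm-(U-1-\gamma)(S\pm U)^2.
\]
We have $K_\pm=2\ell\pm V-2(1+U)/\ell\pm\ell^{-2}$ and $(S\pm U)^2\geq\ell^2\pm2\ell U+U^2-2\mp2U/\ell$. When we insert Lemma~\ref{lem:primes}, the terms in $\ell^2$ cancel, and
\[
\Delta_\pm\leq\big(2d_\pm+0.3344\mp(V-6.6839\ldots)\big)\ell+X_\pm+\frac{Y_\pm}{\ell},
\]
with
\begin{align*}
X_\pm&=-\tfrac12U^3-0.868U^2+12.922U-15.66\pm\left(d_\pm V+\tfrac13U\right),\\
Y_\pm&=6.5U-2d_\pm(1+U)\pm\big(1+d_\pm/\ell+2U(U-1-\gamma)\big).
\end{align*}
For $U\geq4.39$ the cubic $X_-$ is decreasing and less than $-27$. The cubic $X_+$ has its maximum near $U=5.05$ and is less than $59$. Also $Y_-\leq0$ and $Y_+\leq2U^2\leq5\ell$. Hence
\begin{equation}\label{eq:Deltabounds}
\Delta_+\leq(18.2-V)\ell+64,\qquad\Delta_-\leq(V-5.12)\ell-27.
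\end{equation}

Suppose that $q\geq10^{30}$, so that $\ell>69$. Then $\Delta_+<0$. For $\ell\geq69$ the ratio $(V-5.12)/\ell$ decreases and $(S-U)/\ell$ increases. Their values at $\ell=69$ show that
\[
\Delta_-<0.554\ell^2<0.566\ell^2<g_-(S-U)^2.
\]
By~\eqref{eq:Delta}, this proves~\eqref{eq:largeq}.

For all $\ell\geq9$, \eqref{eq:Deltabounds} gives $\Delta_+\leq5.2\ell+64<1.4\ell^2<(1+\gamma)(S+U)^2$. Since $1+\gamma+g_->2.313$, inequality~\eqref{eq:allq} follows once we show that
\[
F(\ell)=2.313(S-U)^2-(V-5.12)\ell+27
\]
is positive. The derivative of $S-U$ with respect to $\ell$ is $(1-1/\ell)^2$, so
\[
F''(\ell)\geq4.626\left(1-\frac1\ell\right)^4-\frac{2U+6}{\ell}>1\qquad(\ell\geq9).
\]
Moreover $F(10)>0.95$ and $|F'(10)|<0.5$. By Taylor's theorem, $F(\ell)\geq F(10)-\frac12F'(10)^2>0$.

\subsection{The range $\ell\leq9$}

Take $x=25$. Then
\[
K_-=0.87299\ldots,\quad K_+=15.75190\ldots,\quad S-U=1.58112\ldots,\quad S+U=8.01887\ldots,
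\]
and~\eqref{eq:ABC} gives the following upper bounds.
\[
\begin{array}{c|ccccccc}
n&5&7&11&13&17&19&23\\ \hline
w_-(n)&0.5917&0.2739&0.0677&0.0332&0.0066&0.0024&0.0001\\
w_+(n)&1.9170&0.8150&0.1808&0.0855&0.0159&0.0055&0.0002
\end{array}
\]
The last sums in $N_-$ and $N_+$ are thus at most $1.759$ and $5.386$. Let $e_p=0$ if $p\mid q$, and $e_p=1$ otherwise. Lemma~\ref{lem:main} yields
\[
|D|\leq\max\big\{0.3493\ell+0.166+0.432e_2+0.556e_3,\ \ 0.245\ell-0.4+0.834e_2+0.747e_3\big\}.
\]
So $|D|\leq0.3493\ell+1.154$ always, and $|D|\leq0.3493\ell+0.722$ if $(q,6)>1$.

At $\ell=\log21$ the first bound is below $2.218$, while $2\log\ell>2.226$. At $\ell=\log8$ the second is below $1.449$, while $2\log\ell>1.464$. At $\ell=9$ both are below $4.3$, while $2\log\ell>4.39$. As $2\log\ell$ is concave, \eqref{eq:allq} holds for $21\leq q\leq e^9$, and also for $8\leq q\leq20$ when $(q,6)>1$.

There is no primitive character modulo $6$, so only $q=3,4,5,7,11,13,17,19$ remain. The tables in~\cite{Languasco} give $|D|<0.83$ for $q=5,7,11,13$ and $|D|<1.6$ for $q=17,19$. This suffices, because $2\log\log5>0.95$ and $2\log\log17>2$. For $q=3$ and $q=4$, Lerch's formula (see~\cite[Section 3.1]{Languasco}) shows that $(L'/L)(1,\chi)$ equals
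\[
\gamma+\log2\pi-3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}=0.368\ldots\quad\text{and}\quad
\gamma+\log2\pi-2\log\frac{\Gamma(1/4)}{\Gamma(3/4)}=0.245\ldots,
\]
respectively. Since $2\log\log3=0.188\ldots$ and $2\log\log4=0.653\ldots$, the proof is complete.\qed

\section{Proof of Theorem~\ref{thm:disc}}\label{sec:disc}

\subsection{The disc}

Fix $W\in\mathcal W$. In the strip $\frac13\leq\Re\{s\}\leq\frac32$, the only pole of $\widetilde W$ is a simple one at $s=1$ with residue $1$, and $\widetilde W(s)\ll|s|^{-2}$ away from it. Integration by parts shows that $\widetilde W(s)$ equals $\int We^{(s-1)v}\dif{v}$ to the right of the pole, and $\int(W-1)e^{(s-1)v}\dif{v}$ to its left.

We apply Mellin inversion on $\Re\{s\}=\frac32$ and move the contour to $\Re\{s\}=\frac13$. On that line GRH gives $(L'/L)(s,\chi)\ll\log(q(|s|+2))$. Thus
\begin{equation}\label{eq:smooth}
D=\sum_{n=1}^\infty\frac{\Lambda(n)\chi(n)}nW\left(\log\frac nx\right)+\sum_{\gamma_\chi}\widetilde W(\hh+\ie\gamma_\chi)x^{-1/2+\ie\gamma_\chi}+O\left(x^{-2/3}\log q\right).
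\end{equation}
Take $x=\log^2q$. For fixed smooth and compactly supported $k$, Lemma~\ref{lem:GW} gives $\sum h(\gamma_\chi)=\frac{\log q}{2\pi}\int h+O(1)$. Such functions $h$ approximate $|\widetilde W(\frac12+\ie t)|$ in the norm $\sup_t(1+|t|)^{3/2}|h(t)|$, and $\sum(1+|\gamma_\chi|)^{-3/2}\ll\log q$. So the sum over zeros in~\eqref{eq:smooth} has modulus at most
\[
\frac1{2\pi}\int_\R\big|\widetilde W(\hh+\ie t)\big|\dif{t}+o(1).
\]
Partial summation from $\sum_{n\leq y}\Lambda(n)/n=\log y-\gamma+o(1)$ gives
\begin{equation}\label{eq:PNT}
\sum_{n=1}^\infty\frac{\Lambda(n)}n\left|W\left(\log\frac nx\right)\right|=\log x-\gamma+\int_\R\big(|W|-\one\big)\dif{v}+o(1).
\end{equation}
The powers of a fixed prime $p$ contribute $\frac{\chi(p)\log p}{p-\chi(p)}+o(1)$ to~\eqref{eq:smooth} and $\frac{\log p}{p-1}+o(1)$ to~\eqref{eq:PNT}. We use~\eqref{eq:mobius} for $p\leq P$, with $P$ fixed, and the triangle inequality for the other primes. This yields
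\[
\left|D-\sum_{p\leq P}\frac{\log p}{p^2-1}\right|\leq2\log\log q-\gamma+J(W)-\sum_{p\leq P}\frac{\log p}{p^2-1}+o(1).
\]
The sum over $p$ tends to $-(\zeta'/\zeta)(2)$ as $P\to\infty$. Since $P$ and $W$ are arbitrary, we obtain the stated disc.

\subsection{The lower bound for $\kappa$}

Let $W_0(v)=1-e^v(1-v+v^2/2)$ for $v\leq0$, and $W_0(v)=0$ for $v>0$. Then $W_0\in\mathcal W$, $0\leq W_0\leq1$ and $\widetilde W_0(s)=1/(s^3(s-1))$. We have $J(W_0)=-3+2=-1$, which corresponds to the constant in~\eqref{eq:DYZZ}. To do better we let the weight change sign. With $a=11$ put
\[
Z(v)=\frac{1+a|v|}{4a^3}e^{v/2-a|v|},\qquad W(v)=W_0(v)-Z(v)+\int_0^\infty Z(v+u)e^{-u}\dif{u}.
\]
Then $W\in\mathcal W$. Since $\int Ze^{(s-1)v}\dif{v}=(a^2-(s-\frac12)^2)^{-2}$, for $s=\frac12+\ie t$ we get
\[
\widetilde W(s)=\frac{s-1}{s}\left(\frac1{(\frac14+t^2)^2}-\frac1{(a^2+t^2)^2}\right),\qquad
\frac1{2\pi}\int_\R|\widetilde W(s)|\dif{t}=2-\frac1{4a^3}.
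\]
Also $\int(W-\one)=\int(W_0-\one)=-3$. From $W\geq-Z$ we have $|W|\leq W+2Z$. Therefore
\[
J(W)\leq-1-\frac1{4a^3}+\frac2{(a^2-\frac14)^2}<-1.00005.
\]

\subsection{The upper bound for $\kappa$}

For $\varphi\colon\R\to[-1,1]$ write, whenever the integrals converge absolutely,
\[
I(\varphi)=\int_\R(\varphi-\one)\dif{v},\qquad G_\varphi(t)=\int_\R\varphi(v)e^{v/2-\ie tv}\dif{v}.
\]
Every $W\in\mathcal W$ satisfies
\begin{equation}\label{eq:inversion}
1-W(v)=-\frac{e^{v/2}}{2\pi}\int_\R\widetilde W(\hh+\ie t)e^{-\ie tv}\dif{t}.
\end{equation}
Writing $\varphi=\varphi W+\varphi(1-W)$, we deduce that
\begin{equation}\label{eq:weak}
I(\varphi)\leq\int_\R\big(|W|-\one\big)\dif{v}+\frac1{2\pi}\int_\R\big|\widetilde W(\hh+\ie t)G_\varphi(t)\big|\dif{t}.
\end{equation}
Take $\varphi(v)=\Re\{\exp(-\alpha e^v)\}$ with $\alpha=\eta+\ie\pi/2$ and $\eta>0$. Then $I(\varphi)=-\gamma-\log|\alpha|$ and $G_\varphi(t)=\Gamma(s)|\alpha|^{-s}\cos(s\arg\alpha)$, where $s=\frac12-\ie t$. As $|\Gamma(s)|^2=\pi/\cosh\pi t$, the functions $|G_\varphi|$ are uniformly bounded and tend to $1$ when $\eta\to0$. So~\eqref{eq:weak} gives $J(W)\geq-\gamma-\log(\pi/2)$.\qed

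\section{Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

Let $\mathcal C$ be the convex set of smooth functions $\varphi\colon\R\to[-1,1]$ which equal $1$ near $-\infty$ and $0$ near $+\infty$.

\begin{lemma}\label{lem:dual}
We have $\sup\{I(\varphi)\colon\varphi\in\mathcal C,\ \|G_\varphi\|_\infty\leq1\}=-\kappa$.
\end{lemma}

\begin{proof}
Call the supremum $m$. By~\eqref{eq:weak}, $m\leq-\kappa$. The functions $G_\varphi$ lie in the real Banach space of continuous functions $G$ which vanish at infinity and satisfy $G(-t)=\overline{G(t)}$. The convex set $\{(G_\varphi,I(\varphi))\colon\varphi\in\mathcal C\}$ does not meet the open convex set $\{(G,y)\colon\|G\|_\infty<1,\ y>m\}$, so a hyperplane separates them. Translating $\varphi$ to the left makes $\|G_\varphi\|_\infty<1$, and hence the equation of the hyperplane involves $y$. We obtain a finite Hermitian measure $\mu$ with
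\[
I(\varphi)-\int_\R G_\varphi\dif{\mu}\leq m-\|\mu\|\qquad(\varphi\in\mathcal C).
\]
The left-hand side equals $\int(\varphi W^*-\one)$, where $W^*(v)=1-e^{v/2}\int e^{-\ie tv}\dif{\mu(t)}$ is real and continuous. Letting $\varphi$ approach the sign of $W^*$ gives
\[
\int_\R\big(|W^*|-\one\big)\dif{v}+\|\mu\|\leq m.
\]

It remains to replace $W^*$ by a member of $\mathcal W$. Let $\eta_H(v)=\max\{0,1-|v|/H\}$ and $W_H=\eta_HW^*+(1-\eta_H)W_0$. Multiplication by $\eta_H$ corresponds to convolution with the Fej\'er kernel. So, by~\eqref{eq:inversion} for $W_0$, we have $1-W_H(v)=e^{v/2}\int e^{-\ie tv}\dif{\mu_H(t)}$ with $\|\mu_H\|\leq\|\mu\|+o(1)$ as $H\to\infty$. By dominated convergence, $\int(|W_H|-\one)\leq\int(|W^*|-\one)+o(1)$.

Finally, convolve $W_H$ with a smooth even probability density of small support. The result belongs to $\mathcal W$. This step does not increase $\int(|W_H|-\one)$, and it multiplies $\|\mu_H\|$ by at most $1+o(1)$ as the support shrinks. Hence $\inf J\leq m$.
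\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
By Lemma~\ref{lem:dual} there is $\varphi\in\mathcal C$ with $|G_\varphi|\leq1$ and $I(\varphi)\geq-\kappa-\varepsilon/2$. Fix large integers $M$ and $P$. Put $y=(1-1/M)^2\log q$, $U=2\log y$ and
\[
F(u)=\sum_{j=1}^{M-1}\frac{M-j}{M-1}\,\omega^j(-y)^{1-j}\varphi^{*j}(u-jU).
\]
The convolution powers $\varphi^{*j}$ vanish near $+\infty$, and they and their derivatives are $O((1+|v|)^{j-1})$. Thus $F(u)=0$ for $u\geq MU$ when $q$ is large. For $u\geq0$ we have $F(u)=\omega\varphi(u-U)+O(U/y)$, and the same holds for the first two derivatives. With $\xi=-\omega G_\varphi(t)e^{-\ie tU}$, positivity of the Fej\'er kernel in the disc $|\xi|\leq1$ gives
\begin{equation}\label{eq:fejer}
2\Re\int_\R F(u)e^{u/2-\ie tu}\dif{u}=-\frac{My}{M-1}\,2\Re\sum_{j=1}^{M-1}\left(1-\frac jM\right)\xi^j\leq\left(1-\frac1M\right)\log q.
\end{equation}

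For $p>P$ set $g(p)=(1-y^{-1/2})F(\log p)$, which has modulus at most $1$ for large $q$. For $p\leq P$ let $g(p)$ be the point of the unit circle with $g(p)/(p-g(p))=(1+p\omega)/(p^2-1)$. As in~\eqref{eq:PNT},
\[
\Re\left\{\overline\omega\left(D_g(1)+\frac{\zeta'}{\zeta}(2)\right)\right\}=U-\gamma+\frac{\zeta'}{\zeta}(2)+I(\varphi)+O\left(\frac1P\right)+o(1).
\]
Since $U=2\log\log q+O(1/M)$, this exceeds $R(q)-\varepsilon$ if $M$, $P$ and $q$ are large.

On the critical line, the higher prime powers and the primes $p\leq P$ contribute $O(U)$, so
\[
D_g(\hh+\ie t)=(1-y^{-1/2})\sum_{n=1}^\infty\frac{\Lambda(n)F(\log n)}{n^{1/2+\ie t}}+O(U).
\]
We compare this sum with the integral in~\eqref{eq:fejer}. Fix $H$, and split $F=F_0+F_1$ by a smooth cutoff, with $F_0$ supported in $u\leq U-H+1$ and $F_1$ in $u\geq U-H$. For large $q$, the part $F_0$ contributes $O(e^{-H/2}y)$ to the sum and to the integral, with an absolute constant. The part $F_1$ has compact support, and $\|F_1\|_1+\|F_1''\|_1$ is bounded independently of $q$. By the explicit formula for $\zeta(s)$ and the Riemann Hypothesis, its two contributions differ by
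\[
\ll1+\sum_{\rho}\frac1{1+(\Im\{\rho\}-t)^2}\ll\log(|t|+2).
\]
We choose $H$ large in terms of $M$, and then $\delta$ small. Now~\eqref{eq:fejer} gives the first inequality of the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:most}}\label{sec:most}

We use high moments of sums over primes. Instead of the large sieve we use the fact that a non-zero integer has few divisors, as in Gallagher's larger sieve~\cite{Gallagher}. This permits Dirichlet polynomials much longer than $Q^2$.

There are at most $Q^2$ characters to consider, so we may assume that $\tau$ exceeds a large absolute constant. Put $\ell=\log Q$ and $j_0=\lfloor\tau/2\rfloor$. By~\eqref{eq:smooth} with $W=W_0$ and $x=\ell^2$,
\[
D=\sum_{p\leq\ell^2}a_p\chi(p)+O(1),\qquad0\leq a_p\leq\frac{\log p}p,
\]
where $a_p$ does not depend on $\chi$ or $q$. The primes $p\leq e^{j_0}\ell\log\ell$ contribute at most $\log\ell+\log\log\ell+j_0+O(1)$. For $j_0\leq j\leq\log\ell$, let $P_j(\chi)$ be the part of the sum with $e^j<p/(\ell\log\ell)\leq e^{j+1}$. Since $\sum_{j\geq j_0}(j_0/j)^2\leq j_0+1$, every character counted in the theorem satisfies
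\begin{equation}\label{eq:block}
|P_j(\chi)|>\frac12\left(\frac{j_0}{j}\right)^2
\end{equation}
for some such $j$.

Fix $j$. For large $Q$ the coefficients of $P_j$ satisfy $\sum a_p\leq2$ and $\sum a_p^2\leq4/(e^j\ell)$. Let $k=\lceil\ell/j\rceil$, so that $k\leq\ell/4$, and write $P_j(\chi)^k=\sum_{n\leq\ell^{2k}}b_n\chi(n)$. Then $b_n\geq0$ and
\[
\sum_nb_n\leq2^k,\qquad\sum_nb_n^2\leq k!\left(\frac4{e^j\ell}\right)^k\leq e^{-jk}\leq\frac1Q.
\]
An integer $1\leq h\leq N$ has at most $\exp(O(\log N/\log\log N))$ divisors. For $N=\ell^{2k}$ this is $e^{O(k)}$, because $\log N\geq\ell$. Orthogonality now gives
\[
\sum_{q\leq Q}\ \sum_{\chi\bmod q}|P_j(\chi)|^{2k}\leq Q\sum_{m,n}b_mb_n\,\#\{q\leq Q\colon q\mid m-n\}\leq Q^2\sum_nb_n^2+Q4^ke^{O(k)}\leq Qe^{O(k)}.
\]
Hence the number of characters satisfying~\eqref{eq:block} is at most
\[
Q\exp\left(O\left(\frac{\ell}{j}\log\frac{ej}{j_0}\right)\right)\leq Q^{1+O(1/j_0)}.
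\]
If there is any admissible $j$, then $j_0\leq\log\ell$, and the number of such $j$ is at most $\log\ell\leq Q^{1/j_0}$. Summing over $j$ completes the proof.\qed

\end{document}
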